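# Singlet twist-3 anomalous dimensions for polarized deep inelastic scattering to all orders at large $N_f$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using light-ray operators in a plane-wave background at the critical point of QCD, we calculate the flavour singlet twist-3 evolution kernels for $g_2$ at order $1/N_f$. For every odd moment $n\ge5$ they give the terms $\alpha_s^lN_f^{\,l-1}$, at every loop order $l$, of all but one of the $(3n-7)/2$ anomalous dimensions. The result includes the three-gluon operators and a three-body interaction specific to the singlet channel.

## I. Introduction

The twist-3 part of the structure function $g_2$ measures quark-gluon correlations in the nucleon, and it now enters global fits [1]. The number of operators contributing to a moment grows with the moment. In the singlet channel, quark-gluon operators also mix with three-gluon operators.

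The one-loop singlet kernels were found by Bukhvostov, Kuraev and Lipatov [2] and by Balitsky and Braun [3]. Müller confirmed them with an algorithm for light-ray operators [4]. One-loop kernels are known for all quasi-partonic operators [5] and for twist four [6]. The mixing problem simplifies at large $N_c$ in the non-singlet channel [7], and it was solved approximately in the singlet channel in [8].

Beyond one loop, Chen, Ji, Liu and Vladimirov recently obtained the two-loop evolution of the Qiu-Sterman function [9]. This is the twist-3 correlator at zero gluon momentum. Its equation is not closed and does not give the anomalous dimensions of the moments of $g_2$. To our knowledge, these have been published only at one loop.

For twist two, all-order results follow from the $1/N_f$ expansion at the critical point [10,11]. Gracey [12] and Bennett and Gracey [13] showed that the critical exponents give the eigenvalues of the singlet mixing matrix. Here we combine their idea with the background field technique of [3] and apply it to singlet twist-3 operators of arbitrary spin. The twist-2 building blocks of [12,13] are rederived, since we need them in the colour octet channel and for both signatures.

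## II. Singlet twist-3 operators at large $N_f$

We work in $d=4-2\epsilon$ Euclidean dimensions and put
$$\eta=1-\epsilon,\qquad D=2\eta,\qquad \rho=-\epsilon/\eta^2,\qquad a_s=\alpha_s/4\pi,\qquad \bar u=1-u .$$
Two complex null vectors with $\tilde x\tilde x^\star=1$ define the components $v_+=\tilde xv$ and $v_-=\tilde x^\star v$. The indices $\alpha,\beta,\gamma,\delta$ are transverse and take $D$ values. We write $\hat v=\gamma_\alpha v_\alpha$, $\gamma_{\alpha\beta}=\frac12[\gamma_\alpha,\gamma_\beta]$, and $(z)_m$ for the Pochhammer symbol. The colour generators $\tau^a$ are antihermitian, and the coupling is absorbed in $F_\alpha\equiv F_{+\alpha}$.

With Wilson lines and a flavour sum understood, the operators on the ray $z\tilde x$ are
$$
O^0_\alpha=\bar\psi(z_1)\gamma_+F_\alpha(z_2)\psi(z_3),\qquad
O^2_\alpha=\bar\psi(z_1)\gamma_+\gamma_{\alpha\beta}F_\beta(z_2)\psi(z_3),
$$
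$$
G_\alpha=f^{abc}F^a_\beta(z_1)F^b_\alpha(z_2)F^c_\beta(z_3).\tag{2.1}
$$
In four dimensions, $O^0\pm O^2$ and $G$ are the transverse duals of the operators in [4]. We continue them to $d$ dimensions as written, as is done in [9]. Neither $\gamma_5$ nor evanescent operators then appear.

Local operators are polynomials in $x_i=\partial/\partial z_i$, applied at $z_i=0$. The moment $n=N+3$, with $N$ even, involves $N+1$ $C$-even quark operators and $N/2$ gluon operators. They obey $\mu^2dO/d\mu^2=-\gamma(a_s)O$ in the $\overline{\rm MS}$ scheme. In this equation $G$ is normalized as in [4], with one power of the coupling multiplying canonical fields.

The matrix $\gamma$ does not depend on $\epsilon$. Its eigenvalues can therefore be read off from scaling dimensions at the critical point $\epsilon=b(a_s)$, where
$$b(a_s)=\tfrac23N_fa_s-\tfrac{11}3N_ca_s+\dots$$
is the four-dimensional $d\ln a_s/d\ln\mu^2$. This function is known to all loops at order $1/N_f$ [14].

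At large $N_f$ the critical gluon action is the quark loop alone [11]. Up to gauge terms, the propagator is $g^2(-\partial^2)^{-\eta}$, with
$$
g^{-2}=\frac{4N_f\Gamma(\epsilon)\Gamma(\eta+1)^2}{(4\pi)^{\eta+1}\Gamma(2\eta+2)},\qquad
A\equiv\frac{g^2}{(4\pi)^{\eta+1}\Gamma(\eta)}=\frac{a_s\,\Gamma(4-2\epsilon)}{6\,\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2\Gamma(1-\epsilon)} .\tag{2.2}
$$
At order $1/N_f$ the kernels commute with the leading-order collinear conformal generators [15]. The conformal spins are $(\eta+1)/2$ for a quark and $3/2$ for $F$.

A conformal basis of quark operators is, with $x=x_1+x_3$,
$$
O_k=x^NC_k\!\left(\frac{x_3}{x}\right){}_2F_1\!\left(k-N,-N-k-2\eta-1;3;-\frac{x_2}{x}\right)O^{\Gamma},\qquad k=0,\dots,N .\tag{2.3}
$$
Here $C_k(\xi)$ is proportional to the Gegenbauer polynomial $C_k^{\eta+1/2}(2\xi-1)$. For even $k$, $\Gamma=1$ and $O^\Gamma=O^0$. For odd $k$, $\Gamma=\gamma_{\alpha\beta}$ and $O^\Gamma=O^2$. Thus $O_k$ is the product of $F$ and a colour octet conformal current $J_k$.

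The matrix elements in $\mathcal KO_k=\sum_{k'}\mathcal K_{kk'}O_{k'}$ are obtained by setting $x_2=0$, $x=1$ and expanding in the polynomials $C_{k'}(x_3)$.

At the critical point the spectrum splits into three parts.

1. The operators $O_1,\dots,O_N$ have twist $3-2\epsilon$.
2. The three-gluon operators have twist $3$. They do not mix with the first group, because the twists differ by a non-integer.
3. The colour current $J_0$ vanishes by the gluon equation of motion. The place of $O_0$ is taken by $F_\alpha\nabla_+^N\nabla^\mu F_{\mu+}$, of twist 3.

Three-gluon operators do not mix into this last operator at order $1/N_f$. A pair $FF$ has conformal spin at least 3, whereas one-gluon primaries of the same twist have conformal spin at most 2.

Consequently, for $N_f\to\infty$ at fixed $\epsilon=\frac23N_fa_s$, the matrix $\gamma$ has the eigenvalues
$$
\boxed{\;\gamma_Q=A\,\mathcal E_Q+O(N_f^{-2}),\qquad \gamma_G=b(a_s)+A\,\mathcal E_G+O(N_f^{-2}).\;}\tag{2.4}
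$$
The $N$ numbers $\mathcal E_Q$ and the $N/2$ numbers $\mathcal E_G$ are the eigenvalues of $-\mathcal K_Q$ and $-\mathcal K_G$, where
$$
\mathcal K_Q=\big(\mathcal K^{\rm ns}+\mathcal K^{\rm ann}+\mathcal K^{\rm ex}\big)_{k,k'\ge1},\qquad
\mathcal K_G=-\frac{N_c}{2}\,(h_{12}+h_{13}+h_{23}).\tag{2.5}
$$
The four kernels are given in closed form in (3.9), (3.10), (3.14) and (3.17). At large $N_f$ the $\gamma_Q$ are the lowest anomalous dimensions of each moment. We do not calculate the single eigenvalue of the third kind, which is the only one present for $n=3$.

## III. Calculation of the evolution kernels

### Background field

Write $\nabla=\partial+B+a$, where $a$ is the quantum gluon. Let $t$ be the coordinate along the ray and $X_\alpha$ the transverse coordinate. We choose the background
$$
B_+=-X\!\cdot\! F(t),\quad B_-=B_\alpha=0,\quad \psi=\psi(t),\quad \gamma_-\psi=\bar\psi\gamma_-=0,\quad \bar\psi\gamma_+\tau^a\psi=0 .\tag{3.1}
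$$
It solves the field equations, since the current induced by a plane wave is scaleless. The operators of the first two groups are independent on this background, and the third operator vanishes. Background gauge invariance protects $F$ from renormalization.

On modes with $\partial_-=-M/2$, the background operator
$$\Delta\equiv-\nabla^2=M(\partial_t-X\!\cdot\! F)-\partial_\alpha\partial_\alpha\equiv M\Omega$$
is a heat operator. Hence $\Delta^{-c}$ has the kernel $M^{-c}\theta(T)T^{c-1}U/\Gamma(c)$, where $T$ is the elapsed time and $U$ is the evolution operator.

A line that leaves the ray and returns after a time $T$ carries the factor $\int\frac{dM}{4\pi}(M/4\pi T)^\eta$. Insertions at times $uT$ are Wick-contracted, with later factors on the left:
$$
\langle\partial_\alpha\partial_\beta\rangle=-\frac{M}{2T}\delta_{\alpha\beta},\quad
\langle\partial_\alpha X_\beta\rangle=u\,\delta_{\alpha\beta},\quad
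\langle X_\beta\partial_\alpha\rangle=-\bar u\,\delta_{\alpha\beta},\quad
\langle X_\alpha X_\beta\rangle=\frac{2T}{M}u_1\bar u_2\,\delta_{\alpha\beta}.\tag{3.2}
$$
Together with this factor, a gluon segment of duration $sT$ gives $A\,s^{\eta-1}dM/T$. The ultraviolet logarithm $L=\int dM/M$ comes from the $1/M$ term of the remaining factors. We write the divergence as $AL\,\mathcal KO$. Subgraphs containing part or all of a quark loop have no logarithms, since their degrees of divergence are not integers.

Order $1/N_f$ is one loop in the theory with the quarks integrated out. For the $O_k$ there are two possibilities. If the quarks of the operator stay open, we obtain $\mathcal K^{\rm ns}$. If they close into a loop, the gluon propagator must scatter once on the background quarks.

For $k\ge1$ the current $J_k$ has no two-point function with a gluon. Its loop with two gluons is therefore transverse, and only two terms survive, each gauge invariant. Either both quantum gluons end on the loop ($\mathcal K^{\rm ann}$), or one ends on the loop and the other on $F$ ($\mathcal K^{\rm ex}$).

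### The gluon propagator

We split the propagator as $\mathcal D=\mathcal D_{\min}+\delta\mathcal D$, where
$$\mathcal D_{\min}=g^2\Delta_1^{-\eta},\qquad (\Delta_1)_{\mu\nu}=\Delta\delta_{\mu\nu}-2F_{\mu\nu}.$$
The first part belongs to the gauge-invariant action $g^{-2}(\Delta_1^\eta+\nabla\Delta^{\eta-1}\nabla)$, which equals the quark loop at $F=0$. In the gauge $a_-=0$, put $a_+=\varphi+2\partial_\alpha a_\alpha/M$. This action is then diagonal:
$$\Pi_{\alpha\beta}=g^{-2}\Delta^\eta\delta_{\alpha\beta},\qquad \Pi_{\varphi\varphi}=g^{-2}M^2\Delta^{\eta-1}/4 .$$

We evaluate $\delta\mathcal D$ in this gauge. Its gauge can affect a divergence only through a local covariant redefinition of the background fields. Such a redefinition would contain $F$ and is excluded by dimension.

For the full loop we use light-front vertices [16]. A transverse gluon of velocity $v^g$ couples to quarks of velocities $v,v'$ through $\frac12(\gamma_\alpha\hat v+\hat v'\gamma_\alpha)-v^g_\alpha$, and $\varphi$ couples through 1. The loop describes a pair with masses $\xi M$ and $\bar\xi M$. With $y=\xi\bar\xi$, relative coordinate $r$, and relative velocity $w=-2\partial_r/(yM)$, it equals
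$$
\Pi=\frac{M^{\eta+1}T^{-\eta}}{4g^2\Gamma(\epsilon)}\,\mathrm E\big[\langle V^{\rm out}V^{\rm in}\rangle\big]U,\qquad
V_\varphi=1,\quad V_\alpha^{\rm out,in}=\tfrac12\big[(1-2\xi)w_\alpha\pm\gamma_{\alpha\beta}w_\beta\big].\tag{3.3}
$$
The brackets now include the normalized trace, and $r$ obeys (3.2) with $M\to yM$. The symbol $\mathrm E$ denotes the average over $0<\xi<1$ with weight $y^\eta$, so that
$$\mathrm E[y^{-1}]=\frac{2(2\eta+1)}{\eta},\qquad \mathrm E[y^{-2}]=-\frac{4(4\eta^2-1)}{\eta\epsilon}.$$

The centre-of-mass potential is contained in $U$ and reproduces the minimal action. The remaining potential is $r\cdot(\bar\xi F_q-\xi F_{\bar q})$, where the subscript tells on which particle $F$ acts.

In terms of adjoint matrices, one insertion has the colour factor $\frac12(1-2\xi)F$. Two insertions have $(c_0-y)FF$. For a gluon pair in the antisymmetric octet the crossed traces vanish and $c_0=\frac12$. For a colour singlet, $c_0=C_F/N_c$.

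One insertion mixes $\varphi$ with $a_\alpha$:
$$
\delta\Pi_{\varphi\alpha}=\frac{M^\eta T^{1-\eta}}{4\eta g^2\Gamma(\epsilon)}\int_0^1du\,\bar u\,F_\alpha(uT).
$$
The component $\delta\Pi_{\alpha\varphi}$ follows from $\bar u\to-u$. Let $\Omega_L$ and $\Omega_T$ be the frequencies on the $\varphi$ and $a_\alpha$ sides. The Laplace transform of $\delta\Pi_{\varphi\alpha}$ is $M^\eta\kappa F_\alpha/(4\eta g^2)$, where
$$
\kappa(\Omega_L,\Omega_T)=\frac{(\Omega_L^\eta-\Omega_T^\eta)/\eta-(\Omega_L-\Omega_T)\Omega_L^{\eta-1}}{(\Omega_L-\Omega_T)^2}.\tag{3.4}
$$
Attaching the free propagators and transforming back gives
$$
\delta\mathcal D_{\varphi\alpha}=\rho\,\frac{g^2T^{\eta}}{M^{\eta+1}\Gamma(\eta)}\int_0^1du\,u\,F_\alpha(uT),\tag{3.5}
$$
with $u\to-\bar u$ for $\delta\mathcal D_{\alpha\varphi}$. Centre-of-mass insertions are restored by placing $U$ on both sides of $F$.

### The flavour-independent part

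The quantum fields in the operator are
$$\delta F_\alpha=\partial_ta_\alpha-\partial_\alpha a_++[a_+,a_\alpha],\qquad 
\delta\psi=\gamma\!\cdot\!\nabla\,(\Delta-\gamma_-\hat F)^{-1}\gamma\!\cdot\! a\,\psi .$$
The rules above give
$$
\langle a^b_+(t)\,\gamma_+\delta\psi(z)\rangle=2AL\,\tau^b\,\partial_z\!\int_0^1dv\,\bar v^{\eta-1}\gamma_+\psi(\bar vz+vt).
$$
The same formula holds for the linear part of $\delta F$, with $\eta\to1$ in the exponent. Here $\delta\mathcal D$ cancels, because $\partial_ta_\alpha$ and $-\partial_\alpha a_+$ give $\mp\rho\int du\,u\bar uF'$.

Integration along the Wilson line produces $\mathcal W^\eta$ for a quark and $\mathcal W^1$ for the gluon, where
$$
\mathcal W^c_{ij}O=2\int_0^1dv\,\frac{\bar v^c}{v}\big[O(z_i\to z_{ij}^v)-O\big],\qquad z_{ij}^v=\bar vz_i+vz_j .
$$
The commutator in $\delta F$ gives $-N_c(2+\rho/2)$, and each quark self-energy gives $-C_F\eta/(\eta+1)$.

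Exchange between the two quarks involves $\gamma_\alpha\gamma_\beta\Gamma\gamma_\beta\gamma_\alpha=4\eta_\Gamma^2\Gamma$. Here $\eta_\Gamma=\eta$ for $O^0$ and $\eta_\Gamma=\eta-2$ for $O^2$. Thus
$$
\mathcal K_{13}O=(\mathcal W^\eta_{13}+\mathcal W^\eta_{31})O+2\eta_\Gamma^2\int_0^1du\int_0^{\bar u}dv\,(1-u-v)^{\eta-1}O(z_{13}^u,z_2,z_{31}^v).\tag{3.6}
$$

It remains to contract $\delta F_\alpha(z_2)$ with $\delta\psi(z_3)$. Put $T=z_3-z_2$, and place the background fields $\psi$ and $F$ at $z_{23}^s$ and $z_{23}^v$. The result is
$$
-2\partial_{z_3}\!\int\! T\,ds\,dv\,s^{\eta-1}\bar v\,F_\alpha\psi+\partial_{z_2}\!\int\! T\,ds\,dv\,s^{\eta-1}v\,\hat F\gamma_\alpha\psi
+\int\! ds\,dv\,s^{\eta-1}\Big[1+\rho\,\theta(s-v)\frac{s-v}{2s}\Big]\gamma_\alpha\hat F\psi .\tag{3.7}
$$
The first two terms contain the insertion $X\!\cdot\!F$, with $a_-$ and with a transverse gluon at the quark vertex, respectively. The third comes from the spin terms of the propagators and from (3.5). The colour factor is $N_c/2$ for $v<s$ and $1/(2N_c)$ for $v>s$.

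Differentiating at fixed insertion points gives a boundary term at $s=1$, which turns $\mathcal W_{23}^1$ into $\mathcal W_{23}^2-1$. The rest replaces $F_\alpha\psi$ by
$$
\int ds\,dv\,s^{\eta-1}\Big\{-2\epsilon\frac{s-v}{s}\delta_{\alpha\beta}+\Big[2\bar v-\epsilon\frac{v\bar s}{s}+\rho\,\theta(s-v)\frac{s-v}{2s}\Big]\gamma_\alpha\gamma_\beta\Big\}F_\beta(z_{23}^v)\psi(z_{23}^s).\tag{3.8}
$$
The endpoint $s=0$ is defined by continuation in $\eta$.

Call the parts of (3.8) with $v<s$ and $v>s$, respectively, $\mathcal R^t_{23}$ and $\mathcal R^u_{23}$. The *mirror* of a term is obtained by $1\leftrightarrow3$ and $O^2\to-O^2$. Then
$$
\mathcal K^{\rm ns}=\Big[\frac{N_c}{2}\big(\mathcal W^\eta_{32}+\mathcal W^2_{23}+\mathcal R^t_{23}\big)+\frac{\mathcal R^u_{23}}{2N_c}+\text{mirror}\Big]-\frac{\mathcal K_{13}}{2N_c}-\frac{2\eta\, C_F}{\eta+1}-N_c\Big(3+\frac\rho2\Big).\tag{3.9}
$$

### The annihilation term

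This term is diagonal in $k$, so we take the quark pair at zero total momentum. We use the gauge $a_+=0$, where (3.3) holds with $+$ and $-$ exchanged. For gluon momentum $\ell$ with transverse part $K$ and polarization vectors $e_\alpha$, the free propagator is
$$g^2\big(e_\alpha e_\alpha\Delta^{-\eta}+\tilde x\tilde x\,\Delta^{\epsilon}/\ell_+^2\big).$$

Inserting the current shifts $\ell_-$ by $(\xi\ell_+)^k$ under the $\xi$ integral. The propagator changes by
$$
2g^2\ell_+^{k+1}\big(\eta\,t_{\alpha\beta}e_\alpha e_\beta\Delta^{-\eta-1}-\epsilon\,\mathrm E[\xi^k]\,\tilde x\tilde x\,\Delta^{-\eta}/\ell_+^2\big).
$$
For even and odd $k$, respectively,
$$4\eta\, t_{\alpha\beta}=\delta_{\alpha\beta}\,\mathrm E\big[\xi^k(\eta-2y)/y\big],\qquad 4\eta\, t_{\alpha\beta}=-\langle\Gamma\gamma_{\alpha\beta}\rangle\,\mathrm E\big[\xi^k(2\xi+\eta-2)/y\big].$$

We insert this change in the self-energy of a background quark of unit $+$ momentum, with colour factor $N_c/2$. Put $u=\ell_+$ and let $\Delta_q$ be the quark denominator. The quark line gives $-2\bar u/\Delta_q$ times the product of its two vertices. For the tensors $\tilde x\tilde x$, $\delta_{\alpha\beta}$ and $-\langle\Gamma\gamma_{\alpha\beta}\rangle$, this product is
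$$1,\qquad \frac{K^2(\eta u^2+2\bar u)}{2u^2\bar u^2},\qquad \frac{K^2(\eta u+2\bar u)}{2\eta u\bar u^2}\,\Gamma .$$
The instantaneous part of the line contributes only at $u=0$ and drops out.

By (3.2), the loop integral of $g^2K^2\Delta^{-\eta-1}/\Delta_q$ becomes $-AL\int du\,\bar u^\eta$. That of $g^2\Delta^{-\eta}/\Delta_q$ becomes $AL\int du\,\bar u^{\eta-1}$. Only Beta functions remain. With $\lambda=k(k+2\eta+1)$,
$$
\mathcal K^{\rm ann}_{kk'}=\frac{N_c}{2}c_k\delta_{kk'},\qquad
c_k=\frac{(k-1)!}{2(2\eta+2)_k(k+\eta)(k+\eta+1)}\times
\begin{cases}\lambda^2+2(\eta+3)\lambda+8\eta(\eta+1),&k\text{ even},\\[2pt] \lambda(\lambda-6\epsilon)/\eta,&k\text{ odd}.\end{cases}\tag{3.10}
$$

### The three-body exchange term

Here the current absorbs the background gluon and becomes a virtual gluon. That gluon and the gluon of the operator are then absorbed by the background quarks. We return to the gauge $a_-=0$, in which these quarks couple only to transverse gluons. Since $x_2=0$ suffices, $F$ is taken constant.

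Let fields vary as $e^{qx}$. Give the two sides of the loop the momenta $q=Q+\xi\ell$ and $q'=Q-\bar\xi\ell$, and the proper times $\bar\xi s$ and $\xi s$. Expanding the quark propagator to first order in $F$ gives
$$
\langle J_k^a\rangle=-\frac{2N_f\,\ell_+^k}{(4\pi)^{\eta+1}}\int_0^1 d\xi\,\bar\xi\int_0^\infty ds\,s^{1-\eta}e^{-sy\Delta}\,\langle C_k\,\mathcal N_\beta\rangle^{ab}a^b_\beta ,
$$
$$
\mathcal N_\beta=-2q_-\big(s\bar\xi\,q\!\cdot\! F+F\!\cdot\!\partial_q\big)\,\Gamma\Big(q_+\gamma_\beta\hat q'+\frac{K_\beta}{\ell_-}\hat q\hat q'+q'_+\hat q\gamma_\beta\Big)-\Gamma\hat q\hat F\gamma_\beta\hat q' .\tag{3.11}
$$
The argument of $C_k$ is $q_+/\ell_+$, and $\langle Q_\mu Q_\nu\rangle=-\delta_{\mu\nu}/2s$. The insertion on the other side of the loop is included through the adjoint colour matrix.

We perform the Gaussian average and remove factors $sy\Delta$ by partial integration in $s$. Write $C=C_k(\xi)$. For even $k$ the average becomes
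$$
F_\beta\Big\{y(2\xi-1)\ell_+\ell_-C+\frac{(\xi+2\eta-1)C-\bar\xi(\xi+\frac12)C'}{s}\Big\}+K_\beta K\!\cdot\! F\Big\{4\eta\xi yC-\frac{(2\eta y+\bar\xi/2)C'}{s\,\ell_+\ell_-}\Big\}.
$$
For odd $k$, let $e$ be the unit vector in the direction $\beta$, and let $\wedge$ antisymmetrize the two indices of $\Gamma$. The average is
$$
yC\big[\ell_+\ell_-F\wedge e+K_\beta F\wedge K-K\!\cdot\! F\,e\wedge K\big]+\frac1s\Big[2\epsilon C\,F\wedge e+\frac{\bar\xi C'}{2}F\wedge\Big(e+\frac{K_\beta K}{\ell_+\ell_-}\Big)\Big].
$$

The Gegenbauer equation $(y^{\eta+1}C')'=-\lambda y^\eta C$ implies, for $k\ge1$,
$$
\mathrm E[C]=0,\qquad \epsilon\,\mathrm E[C/y^2]=-(\lambda+4\eta-2)\,\mathrm E[C/y],\qquad \mathrm E[(1-2y)C'/y]=-\lambda\,\mathrm E[(1-2\xi)C/y].
$$
Each $\xi$ integral therefore reduces to one number. It is $\nu_k=\mathrm E[C/y]$ for even $k$ and $\nu_k=\mathrm E[(1-2\xi)C/y]$ for odd $k$.

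Abbreviate $\ell_+$ by $\ell$, and put $\chi_{\alpha\beta}=2K_\alpha K_\beta/M$ and $\Lambda=\lambda+4\eta^2$. Then $\langle J_k\rangle=-\nu_k\ell^k\Delta^{-\epsilon}\mathcal M_\beta a_\beta/(8g^2)$, with
$$
\begin{aligned}
\mathcal M_\beta&=u_kF_\beta-\frac{\Lambda}{\ell}(\chi F)_\beta, & u_k&=\Lambda+\epsilon\Big(4\eta-2+\frac\ell\Omega\Big) &&(k\text{ even}),\\
\mathcal M_\beta&=u_kF\wedge e+\Big(\frac\lambda\ell+\frac\epsilon\Omega\Big)F\wedge\chi e-\frac\epsilon\Omega\,e\wedge\chi F,\quad & u_k&=4\epsilon-\lambda-\frac{\epsilon\ell}\Omega &&(k\text{ odd}).
\end{aligned}\tag{3.12}
$$

Now set $x=1$. The other factors on the line are:

- the polynomial (2.3), which contributes $\Phi=\ell^N{}_2F_1(k-N,-N-k-2\eta-1;3;-\bar\ell/\ell)$, including the factor $\ell^k$ above;
- the field strength, $\bar\ell\,\delta_{\delta\alpha}+\chi_{\delta\alpha}$;
- two gluon propagators, with momenta $\ell$ and $\ell-1$;
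- the scattering kernel $\bar\psi\gamma_+\gamma_\beta\gamma_\delta\tau^b\tau^a\psi/2\Omega$ at momentum $\ell-x_1$, and its mirror. The colour sum gives $N_c/2$.

By (3.2), $r=0,1,2$ factors of $\chi$ average to $1$, $-\delta$ and $\delta\delta+\delta\delta+\delta\delta$, with a power $T^{-r}$. After combining denominators, a factor $f(\ell)\Omega^{-i}$ with $i=0,1$ becomes
$$
[f\,\Omega^{-i}]_r=\int_0^1du\int_0^{\bar u}dv\,(1-u-v)^iv^{\eta-1}f^{(1+i-r)}(ux_1+v).
$$
The constant in the antiderivative $f^{(-1)}$ affects only $k'=0$. On monomials,
$$
[\ell^m\Omega^{-i}]_r=\frac{m!\;\pi_{m-1-i+r}}{(\eta)_{m+1+r}},\qquad \pi_m=\sum_{l=0}^m\frac{(\eta)_l}{l!}x_1^{m-l}.\tag{3.13}
$$
Contracting the indices, we obtain
$$
\mathcal K^{\rm ex}O_k\big|_{x_2=0}=\frac{N_c\nu_k}{32}\,(Z_k+\text{mirror}),\tag{3.14}
$$
$$
Z_{k\ \rm even}=\Big\{[\Phi\bar\ell u_k]_0-[\Phi u_k]_1+\Lambda\Big[\frac{\Phi\bar\ell}{\ell}\Big]_1\Big\}(O^0-O^2)-(D+2)\Lambda\Big[\frac\Phi\ell\Big]_2O^0,
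$$
$$
\begin{aligned}
Z_{k\ \rm odd}={}&\Big\{[\Phi\bar\ell u_k]_0-[\Phi u_k]_1-\Big[\Phi\bar\ell\Big(\frac\lambda\ell+\frac{2\epsilon}\Omega\Big)\Big]_1\Big\}\big((D-1)O^0-O^2\big)\\
&+(D+2)\Big\{(D-1)\Big[\Phi\Big(\frac\lambda\ell+\frac\epsilon\Omega\Big)\Big]_2O^0-\epsilon\Big[\frac\Phi\Omega\Big]_2O^2\Big\}.
\end{aligned}
$$

### The three-gluon kernel

For $G$, one propagator connects at most two field strengths, so the kernel is a sum over pairs. Each pair is in the antisymmetric octet. The operator $h$ is diagonal on conformal pair operators with $j-2$ derivatives and a definite transverse tensor.

We label the trace, the antisymmetric tensor and the symmetric traceless tensor by $(\sigma,\theta)=(1,1)$, $(-1,0)$ and $(1,0)$. We also put
$$p=j(j+1),\qquad \omega=p-1+\sigma+D\theta .$$
To find the eigenvalue, take the product of the two background fields to be $(t_2-t_1)^{j-2}/(j-2)!$ times this tensor. There are three contributions.

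*The minimal propagator.* The closed line has weight $1/T$ for every $\eta$, and no transverse trace occurs. This part, including the Wilson lines, is therefore the one-loop kernel [5] with its three tensors continued to $D$ dimensions. The commutator term found above adds $\rho$ per pair:
$$
h_0=4S_1(j)+\rho-\frac{4(1-\sigma)}{p}-\frac{4D\theta(p+1)}{p(p-2)},\qquad S_1(j)=\sum_{l=1}^j\frac1l .\tag{3.15}
$$

*The correction (3.5) with one centre-of-mass insertion.* By (3.2), this term and its transpose each give the time-ordered integral
$$
\rho\int du\,du'\,|u-u'|^{j-2}u\Big\{ju'F_\beta(u)F_\alpha(u')-\bar u'\big[\delta_{\alpha\beta}F(u)\!\cdot\! F(u')+F_\alpha(u)F_\beta(u')\big]\Big\}.
$$
Here the $F$'s stand for the fixed tensor. The integral equals $\rho\,[(p-1)\sigma+1-D\theta p]/[p(p-2)]$ times that tensor.

*Second order in the relative potential.* Two insertions at $u_1<u_2$ in (3.3) give
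$$
\langle w_\alpha r_\gamma r_\delta w_\beta\rangle=-\frac{4}{y^2M^2}\big[u_1\bar u_2(\delta_{\alpha\beta}\delta_{\gamma\delta}+\delta_{\alpha\delta}\delta_{\beta\gamma})+u_2\bar u_1\delta_{\alpha\gamma}\delta_{\beta\delta}\big].
$$
The time integral of the square bracket is $\omega T^j/(j+2)!$. The spin trace gives $(1-\sigma+D\theta-4y)/4$. Define
$$m_i=\mathrm E[(c_0-y)/y^i],\qquad \zeta=(1-\sigma+D\theta)m_2-4m_1 .$$

We must also iterate (3.4). This requires the coefficients of $(1-Y)^{j-2}$ in $\kappa(Y,1)^2Y^{1-\eta}$ and in $\kappa(1,Y)^2Y^{-\eta}$. Both follow from the binomial series. The combination $\Sigma=\delta_2\Pi-\delta\Pi\,\mathcal D\,\delta\Pi$, with $\delta_2\Pi$ the double insertion, has the transverse and $\varphi\varphi$ components
$$
\begin{aligned}
\Sigma_T&=\frac{M^{\eta-1}\Omega^{\eta-j-1}}{4g^2(j+2)!}\Big\{-\omega\zeta(\epsilon)_j+\frac{(\eta p+\epsilon)(\epsilon)_j-\epsilon(\eta+1)_j}{\eta^3}\Big\},\\
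\Sigma_\varphi&=\frac{D\theta\,M^{\eta}\Omega^{\eta-j-2}}{16g^2(j+2)!}\Big\{8m_1(\epsilon)_{j+1}+\frac{\epsilon(\epsilon p+\eta)(\eta+1)_{j-1}-(\epsilon)_{j+1}}{\eta^3}\Big\}.
\end{aligned}\tag{3.16}
$$
The propagator changes by $-\mathcal D\Sigma\mathcal D$. Closing the line gives $T^j/(\eta)_{j+1}$ in the transverse case and $T^{j-1}/(\eta)_j$ in the $\varphi\varphi$ case. The two field strengths supply the factors $-\omega/T^2$ and $M/2T$, respectively.

With $\varpi=(\epsilon)_j/(2-\epsilon)_j$, the sum of the three contributions is
$$
\begin{aligned}
h=h_0+\frac1{p(p-2)}\Big\{&2\rho\big[(p-1)\sigma+1-D\theta p\big]-\frac{\omega}{4\eta}\Big[\omega\zeta\varpi-\frac{(\eta p+\epsilon)\varpi-\epsilon}{\eta^3}\Big]\\
&-\theta\Big[(p+\eta\epsilon)\Big(8m_1-\frac1{\eta^3}\Big)\varpi+\frac{\epsilon(\epsilon p+\eta)}{\eta^3}\Big]\Big\}.
\end{aligned}\tag{3.17}
$$
For the octet, $m_1=(\eta+1)/\eta$ and $m_2=-2(2\eta+1)/\epsilon$. This completes the kernels in (2.5).

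## IV. The fifth moment and comparison with known results

For $N=2$ take $C_1=2\xi-1$ and $C_2=(2\xi-1)^2-1/(2\eta+3)$. Then $\nu_1=-2/\eta$ and $\nu_2=4/[\eta(2\eta+3)]$. With $P=2\eta^3+36\eta^2+95\eta+7$, Eq. (3.14) gives
$$
\mathcal K^{\rm ex}=\frac{-N_c}{48\,\eta\,(\eta)_5}
\begin{pmatrix}
2(16\eta^4+83\eta^3+24\eta^2-284\eta-79)&(2\eta-1)(2\eta+7)P\\[4pt]
\dfrac{12(\eta+1)P}{2\eta+3}&\dfrac{6(4\eta^4+28\eta^3+102\eta^2+229\eta+127)}{2\eta+3}
\end{pmatrix}.\tag{4.1}
$$
The ratio of the off-diagonal entries is $(2\eta-1)(2\eta+3)(2\eta+7)/[12(\eta+1)]$. This is the ratio of the conformal norms of $O_1$ and $O_2$, as hermiticity requires, and $\mathcal K^{\rm ns}$ has the same ratio. The two entries come from different lines of (3.12), so this tests their dependence on $\epsilon$.

There is one three-gluon operator. Decomposing it into pair states gives
$$
\mathcal E_G=\frac{N_c}{4D}\big[2(D-1)h_{\rm trace}(3)+(D+2)h_{\rm sym}(3)+3Dh_{\rm anti}(2)\big].\tag{4.2}
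$$

At $\epsilon=0$ we find
$$
-\mathcal K_Q=N_c\begin{pmatrix}\frac{263}{60}&\frac{79}{160}\\[3pt]\frac{79}{300}&\frac{9331}{2400}\end{pmatrix}+\frac1{N_c}\begin{pmatrix}-\frac{73}{60}&\frac35\\[3pt]\frac8{25}&-\frac{158}{75}\end{pmatrix},\qquad \mathcal E_G=\Big(\frac{175}{32}+\frac{11}3\Big)N_c .
$$
These values agree with the large-$N_f$ limit of the one-loop $4\times4$ matrix in Eq. (3.8) of [8]. To see this for $\mathcal K_Q$, project that matrix on the null vectors of its $N_f$ term. The left vectors are $(1,0,-1,1)$ and $(1,-3,1,\frac74)$, and the right vectors are $(1,0,-1,0)$ and $(1,-1,1,0)$. The result is our matrix up to a rescaling of the basis. First-order perturbation theory for the gluon row gives $\frac23N_f+\frac{175}{32}N_c$, as does (2.4).

The next order in $\epsilon$ gives the leading two-loop terms. For $N_c=3$,
$$
\begin{aligned}
\gamma_{Q,1}&=10.336\,a_s-11.28\,N_fa_s^2+\dots,\\
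\gamma_{Q,2}&=13.370\,a_s-14.14\,N_fa_s^2+\dots,\\
\gamma_G&=b(a_s)+27.406\,a_s-30.37\,N_fa_s^2+\dots
\end{aligned}\tag{4.3}
$$

Further checks follow by putting the pairs in a colour singlet, where the kernels must reproduce twist-2 results.

For quarks, the colour factor of $c_k$ becomes $2C_F$. The first line of (3.10), which refers to $\Gamma=1$, gives $8C_F/(\eta+2)$ at $k=1$. This cancels the eigenvalue of $C_F\mathcal K_{13}-2\eta C_F/(\eta+1)$ for every $\epsilon$, as energy-momentum conservation demands.

For gluons, put $c_0=C_F/N_c$. Then $b+AN_ch$ is the gluonic twist-2 eigenvalue.

- For the trace, its two-loop term agrees with the expressions collected in [13]. We compared the $N_c$ part for all $j$ and the $C_F$ part at $j=2,4$.
- At $j=2$, its three-loop term is $-a_s^3N_f^2(1058N_c+679C_F)/243$, in agreement with [17].
- For the traceless tensor, $h=4S_1(j)-\epsilon+3\epsilon(2c_0-1)/(p-2)+O(\epsilon^2)$. This reproduces the two-loop $N_f$ terms of gluon transversity [18].
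- At large $j$, the constant is $-AN_c\rho=N_c\big(\frac23N_fa_s^2+\frac4{27}N_f^2a_s^3-\frac{16}{81}N_f^3a_s^4+\dots\big)$. Through four loops this equals $b$ plus the $\delta(1-x)$ coefficient of $P_{gg}$ [19].

The results (2.4) fix eigenvalues rather than individual $\overline{\rm MS}$ matrix elements, and only the highest power of $N_f$ at each loop order beyond the first. They provide exact constraints, for every moment $n\ge5$, on future multi-loop calculations of the singlet kernel.
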